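# The automorphism groups of free Poisson and free associative algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** The free associative algebra is a deformation quantization of the free Poisson algebra, and in two variables the two algebras are known to have the same automorphism group. We prove that, in characteristic zero, this analogue of the Belov-Kanel–Kontsevich conjecture fails in every rank $n\ge 3$. More precisely, neither the automorphism group of the free Poisson algebra of rank $n$, nor that of the polynomial algebra, embeds as an abstract group in the automorphism group of a free associative algebra of any finite rank. The obstruction is the failure of the chain rule for divided differences on the unitriangular group in three variables. We also determine which of the automorphism groups of polynomial, free associative and free Poisson algebras over a given field of characteristic zero are isomorphic.

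## Introduction

### 0.1

Belov-Kanel and Kontsevich [BK] conjectured that the Weyl algebra and its classical limit, the Poisson algebra of polynomials on a symplectic vector space, have isomorphic automorphism groups. The same question arises for the universal example of a quantization. Let $\mathrm{Lie}_n$ be the free Lie algebra on $n$ generators over a field of characteristic zero. Its symmetric algebra is the free Poisson algebra $\mathrm{Pois}_n$, and its enveloping algebra is the free associative algebra $\mathrm{Ass}_n$. *Are the groups $\operatorname{Aut}\mathrm{Pois}_n$ and $\operatorname{Aut}\mathrm{Ass}_n$ isomorphic?*

For $n=2$ they are. Write $\mathrm{Pol}_n$ for the polynomial algebra. Makar-Limanov [ML] and Czerniakiewicz [Cz] proved that $\operatorname{Aut}\mathrm{Ass}_2\simeq\operatorname{Aut}\mathrm{Pol}_2$. Makar-Limanov, Turusbekova and Umirbaev [MTU] proved that $\operatorname{Aut}\mathrm{Pois}_2$ is the same group, and pointed out the analogy with [BK]. To our knowledge, the question has remained open for every $n\ge 3$.

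We show that the answer is negative. Main Theorem 2.3 says that for $n\ge3$ and any $m$, every homomorphism of abstract groups
$$
\operatorname{Aut}\mathrm{Pois}_n\to\operatorname{Aut}\mathrm{Ass}_m\qquad\text{or}\qquad \operatorname{Aut}\mathrm{Pol}_n\to\operatorname{Aut}\mathrm{Ass}_m
$$
kills all elementary automorphisms. No continuity or equivariance is assumed, and the two ground fields may differ. In Appendix A we show that neither $\operatorname{Aut}\mathrm{Ass}_n$ nor $\operatorname{Aut}\mathrm{Pois}_n$ embeds in any $\operatorname{Aut}\mathrm{Pol}_m$. Thus the three groups, which coincide in rank two, are pairwise non-isomorphic in all higher ranks.

The proof uses the action of $\operatorname{Aut}\mathrm{Ass}_m$ on tuples of matrices. Each of the resulting polynomial maps $\Phi$ comes with a matrix $J$ such that $\Phi(p)-\Phi(q)=J(p,q)(p-q)$, and these matrices satisfy the chain rule. For the unitriangular group in three variables, we show that the infinitesimal form of this identity splits into a part belonging to $p$ and a part belonging to $q$, and that the splitting creates no poles. Setting $p=q$ in one of the parts gives the result.

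### 0.2

Two earlier results are close to ours. Kanel-Belov, Yu and Elishev [KYE, Theorem 1.9] showed, over any field, that for $n\ge3$ the abelianization map $\operatorname{Aut}\mathrm{Ass}_n\to\operatorname{Aut}\mathrm{Pol}_n$ has no homomorphic section. In characteristic zero, our theorem excludes all embeddings, in all ranks, and already for the tame subgroup.

Shoikhet [Sh, Appendix A], using an argument he attributes to Kontsevich, ruled out a $\mathfrak{gl}_n$-equivariant isomorphism between the Lie algebras of outer derivations of $\mathrm{Pois}_n$ and $\mathrm{Ass}_n$, for large $n$. The device of testing on triangular vector fields in three variables, regarded as Poisson derivations, appears there. The rest of that argument is invariant theory and needs the equivariance. Our Corollary 3.9 on derivations needs none, but it does not cover outer derivations.

We use two standard tools. The matrices $J$ are a form of the noncommutative Jacobian of [DL], which Umirbaev [U] used to prove that the Anick automorphism is wild. The passage from abstract groups to vector fields is the $p$-adic method of [BL], [Be], [Po], [CX], applied to nilpotent groups in [A]. We prove what we need of both.

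We do not treat positive characteristic, and we do not decide whether $\operatorname{Aut}\mathrm{Ass}_n$, $n\ge 3$, embeds in some $\operatorname{Aut}\mathrm{Pois}_m$.

## 1. The set-up

### 1.1

All fields have characteristic zero, and all algebras are unital. We denote the free generators of $\mathrm{Pol}_n(k)$, $\mathrm{Ass}_n(k)$, $\mathrm{Pois}_n(k)$ by $x_1,\dots,x_n$. Automorphisms are $k$-linear and are composed as operators.

The *elementary automorphism* $\sigma_i(h)$ sends $x_i$ to $x_i+h$ and fixes the other generators; here $h$ lies in the subalgebra generated by the $x_j$, $j\ne i$. Elementary and linear automorphisms generate the *tame* subgroup.

The algebra $\mathrm{Pol}_n$ is contained in $\mathrm{Pois}_n=S(\mathrm{Lie}_n)$. Since $\mathrm{Pois}_n$ is free, each endomorphism or derivation of $\mathrm{Pol}_n$ has a unique Poisson extension. This gives the well-known inclusions (see e.g. [SZ] for the first one)
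$$
\operatorname{Aut}\mathrm{Pol}_n\subset\operatorname{Aut}\mathrm{Pois}_n,\qquad \operatorname{Der}\mathrm{Pol}_n\subset\operatorname{Der}\mathrm{Pois}_n. \tag{1.1}
$$

Let $B$ be $\mathrm{Pol}_n$ or $\mathrm{Pois}_n$. As a commutative algebra, $B$ is a polynomial ring $B'[x_1]$, where $B'$ is generated by $x_2,\dots,x_n$ and, in the Poisson case, by the Lie elements of degree at least two. The ring $B'$ is fixed by the translations of $x_1$ and is killed by the derivation $\partial/\partial x_1$. Therefore
$$
\partial/\partial x_1\ \text{ and }\ \sigma_1(c)-1\quad(0\neq c\in k)\quad\text{are surjective on }B. \tag{1.2}
$$

### 1.2 The unitriangular group

Let $U\subset \operatorname{Aut}\mathbb Z[x,y,z]$ be the group generated by
$$
\beta(f)\colon x\mapsto x+f(y,z),\qquad \alpha(g)\colon y\mapsto y+g(z),\qquad \tau\colon z\mapsto z+1,
$$
where $f\in\mathbb Z[y,z]$, $g\in\mathbb Z[z]$, and the variables not shown are fixed. The maps $\alpha$ and $\beta$ are homomorphisms from additive groups, and
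$$
\begin{gathered}
\alpha(g)\beta(f)\alpha(g)^{-1}=\beta\big(f(y+g,z)\big),\\
\tau\beta(f)\tau^{-1}=\beta\big(f(y,z+1)\big),\qquad \tau\alpha(g)\tau^{-1}=\alpha\big(g(z+1)\big).
\end{gathered}\tag{1.3}
$$
We call a subgroup of $U$ *large* if it contains a positive power of $\tau$, of each $\alpha(g)$ and of each $\beta(f)$.

The corresponding Lie algebra $\mathfrak u$ over $\mathbb Q$ is spanned by
$$
b(f)=f\partial_x,\qquad a(g)=g\partial_y,\qquad T=\partial_z\qquad (f\in\mathbb Q[y,z],\ g\in\mathbb Q[z]).
$$
The elements $a(g)$ commute with each other, so do the $b(f)$, and
$$
[a(g),b(f)]=b(g\,\partial_yf),\qquad [T,b(f)]=b(\partial_zf),\qquad [T,a(g)]=a(\partial_zg). \tag{1.4}
$$

### 1.3 Divided differences

Let $t,p,q,w$ be columns of $N$ variables each.

**Definition 1.1.** An automorphism $\sigma$ of $K[p,q,w]$ is *admissible* if there are $\Phi\in K[t]^N$ and $J\in \mathrm{Mat}_N(K[p,q])$ such that
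$$
\sigma(p)=\Phi(p),\qquad \sigma(q)=\Phi(q),\qquad \sigma(w)=Jw,\qquad \Phi(p)-\Phi(q)=J\cdot(p-q).
$$
An action of a group by admissible automorphisms is an *admissible action*. It has an *underlying action* on $K[t]$, given by $t\mapsto\Phi(t)$.

**Definition 1.2.** An *admissible vector field* over a field $L$ is a derivation of $L[[p,q]][w]$ of the form
$$
v(p)\cdot\partial_p+v(q)\cdot\partial_q+(Cw)\cdot\partial_w,
$$
where $v\in L[[t]]^N$ and $C\in\mathrm{Mat}_N(L[[p,q]])$ satisfy
$$
v(p)-v(q)=C\cdot(p-q). \tag{1.5}
$$

We denote such a field by $(v,C)$, and put $v^\sharp=v(p)\cdot\partial_p+v(q)\cdot\partial_q$. Condition (1.5) says that the field is tangent to $\{w=p-q\}$. So the admissible vector fields form a Lie algebra $\mathrm{Adm}_N(L)$. Its bracket is
$$
[(v,C),(\tilde v,\tilde C)]=\big([v,\tilde v],\ v^\sharp \tilde C-\tilde v^\sharp C+\tilde CC-C\tilde C\big). \tag{1.6}
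$$

Now fix $d\ge1$ and let $N=md^2$. Regard each of $t,p,q,w$ as an $m$-tuple of generic $d\times d$ matrices.

**Lemma 1.3.** *The group $\operatorname{Aut}\mathrm{Ass}_m(K)$ has an admissible action in which the $i$-th matrix of $\Phi$, for an automorphism $\varphi$, is $\varphi(x_i)(t)$. Likewise, there is a Lie algebra homomorphism $\operatorname{Der}\mathrm{Ass}_m(K)\to\mathrm{Adm}_N(K)$ in which the $i$-th matrix of $v$, for a derivation $D$, is $D(x_i)(t)$.*

*Proof.* Let $Z$ be the $m$-tuple of block matrices $\begin{pmatrix}p_i&w_i\\0&q_i\end{pmatrix}$. For $h\in \mathrm{Ass}_m(K)$ we have
$$
h(Z)=\begin{pmatrix}h(p)&\Delta h(p,q;w)\\0&h(q)\end{pmatrix},
$$
where $\Delta h$ is linear in $w$. For $w=p-q$, the tuple $Z$ equals $S^{-1}\operatorname{diag}(p,q)S$ with $S=\begin{pmatrix}1&1\\0&1\end{pmatrix}$. Hence
$$
\Delta h(p,q;p-q)=h(p)-h(q).
$$

Define an endomorphism $\hat\varphi$ of $K[p,q,w]$ entrywise by $\hat\varphi(Z_i)=\varphi(x_i)(Z)$. Then $\hat\varphi(h(Z))=\varphi(h)(Z)$ for all $h$, so $\varphi\mapsto\hat\varphi$ is an action. It is admissible by the two displayed formulas. The same argument applies to the derivation given by $\hat D(Z_i)=D(x_i)(Z)$. ∎

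**Lemma 1.4.** *(i) If $\varphi\in\operatorname{Aut}\mathrm{Ass}_m(K)$ has finite order in the underlying action for every $d$, then $\varphi$ has finite order.*

*(ii) The kernels of the natural maps from $\operatorname{Aut}\mathrm{Ass}_m(K)$ and $\operatorname{Aut}\mathrm{Pois}_m(K)$ to $\operatorname{Aut}\mathrm{Pol}_m(K)$ are torsion-free.*

*Proof.* Grade both algebras by the degree in the generators. Let $\psi\ne1$ belong to one of the kernels, and let $s$ be the lowest degree occurring in the elements $\psi(x_i)-x_i$. Then $s\ge2$. So, modulo terms of degree greater than $s$,
$$
\psi^j(x_i)-x_i\equiv j\,(\psi(x_i)-x_i)\qquad(j\ge1).
$$
This proves (ii).

In the associative case, let $d$ be the dimension of the quotient of $\mathrm{Ass}_m$ by the terms of degree greater than $s$. Its regular representation is faithful. So for some $i$, and every $j\ge1$, the element $\psi^j(x_i)-x_i$ does not vanish on $d\times d$ matrices. Thus $\psi$ has infinite order in the underlying action for this $d$. In the situation of (i), the case $d=1$ shows that a positive power of $\varphi$ lies in the kernel. By what we have just proved, this power is $1$. ∎

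### 1.4 Towards the obstruction

For $N=1$, equation (1.5) determines $C$, and every Lie algebra of vector fields lifts to $\mathrm{Adm}_1$. For larger $N$, each single vector field still lifts, but the lifts need not be compatible with brackets.

**Example 1.5.** Consider the standard action $\xi\mapsto v_\xi$ of $\mathfrak u$ on the space with coordinates $(t_1,t_2,t_3)=(x,y,z)$, and put
$$
C_\xi w=\frac{w_3}{p_3-q_3}\,\big(v_\xi(p)-v_\xi(q)\big).
$$
The third component of $v_\xi$ is constant. So all products $C_\xi C_{\tilde\xi}$ vanish, and $v_\xi^\sharp$ kills $p_3-q_3$. By (1.6), the map $\xi\mapsto(v_\xi,C_\xi)$ preserves brackets. It also satisfies (1.5), but $C_\xi$ has a pole along $p_3=q_3$.

Theorem 3.3 will show that such poles are unavoidable, for any action of $\mathfrak u$ in any dimension, unless all the $b(f)$ act by zero.

## 2. From automorphisms to vector fields

### 2.1 The $\ell$-adic logarithm

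Let $\Gamma$ be a finitely generated group acting on $K[t_1,\dots,t_N]$. The action is defined over a finitely generated subring of $K$. By Cassels' theorem [Ca], a finitely generated field of characteristic zero embeds in $\mathbb Q_\ell$, for infinitely many primes $\ell$, in such a way that a prescribed finite set of nonzero elements goes to units. So we may regard the action as defined over $\mathbb Z_\ell$, with $\ell$ odd.

Write $\gamma(t)=\Phi_\gamma(t)$. The conditions
$$
\Phi_\gamma(0)\equiv0\pmod{\ell^2},\qquad d\Phi_\gamma(0)\equiv 1\pmod \ell
$$
define a subgroup of finite index. Indeed, the first defines the stabilizer of a point of the finite set $(\mathbb Z/\ell^2)^N$. On this stabilizer, the second defines the kernel of an antihomomorphism to $\mathrm{GL}_N(\mathbb F_\ell)$. Choose $e\ge1$ such that the subgroup contains $\gamma^e$ for all $\gamma\in\Gamma$.

Conjugate the action by a dilation, replacing $\Phi(t)$ with $\ell^{-1}\Phi(\ell t)$. Then each $\gamma^e$ preserves $\mathbb Z_\ell[t]$ and is the identity modulo $\ell$. Let $\mathbb Z_\ell\langle t\rangle$ be the $\ell$-adic completion of $\mathbb Z_\ell[t]$, and put $\mathbb Q_\ell\langle t\rangle=\mathbb Z_\ell\langle t\rangle[1/\ell]$. The ring $\mathcal E=\operatorname{End}_{\mathbb Z_\ell}\mathbb Z_\ell\langle t\rangle$ is $\ell$-adically complete and torsion-free. So $\exp$ and $\log$ are inverse bijections between $\ell\mathcal E$ and $1+\ell\mathcal E$. Define
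$$
\operatorname{Log}\gamma=e^{-1}\log(\gamma^e).
$$
Then $\gamma^{es}=\exp(es\operatorname{Log}\gamma)$ for all integers $s$. In the limits below, $s=\ell^j$ and $j\to\infty$.

**Lemma 2.1.** *Let $\gamma,\gamma'\in\Gamma$.*

*(i) $\operatorname{Log}\gamma=\lim\,(\gamma^{es}-1)/es$. This operator is a vector field with coefficients in $\mathbb Q_\ell\langle t\rangle$. If it kills $t_i$, then $\gamma^e$ fixes $t_i$.*

*(ii) $\operatorname{Log}\gamma$ and $\operatorname{Log}\gamma'$ commute if and only if the automorphisms $\gamma^e$ and $\gamma'^e$ commute. If $\gamma$ and $\gamma'$ commute, then $\operatorname{Log}(\gamma\gamma')=\operatorname{Log}\gamma+\operatorname{Log}\gamma'$.*

*(iii) $[\operatorname{Log}\gamma,\operatorname{Log}\gamma']=\lim\,\big(\operatorname{Log}(\gamma^{es}\gamma'\gamma^{-es})-\operatorname{Log}\gamma'\big)/es$.*

*Proof.* The limit formula and the last claim in (i) follow from the exponential series. For $\sigma=\gamma^{es}$ we have
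$$
(\sigma-1)(hh')=(\sigma-1)h\cdot\sigma h'+h\cdot(\sigma-1)h'.
$$
Dividing by $es$ and passing to the limit shows that $\operatorname{Log}\gamma$ is a derivation. It is continuous and $\mathbb Q_\ell$-linear, hence a vector field.

Part (ii) is a formal property of $\exp$ and $\log$. For (iii), use
$$
\operatorname{Log}(\gamma^{es}\gamma'\gamma^{-es})=\gamma^{es}(\operatorname{Log}\gamma')\gamma^{-es}
$$
and expand the exponentials. ∎

### 2.2 The action of $\mathfrak u$

The group $U$ is not finitely generated, so we apply the logarithm to its finitely generated subgroups and pass to a limit.

**Proposition 2.2.** *Let a large subgroup $U'\subset U$ act admissibly on $K[p,q,w]$. Suppose that some $\beta(f_0)\in U'$ has infinite order in the underlying action. Then there are a field $L$ and a homomorphism of Lie algebras over $\mathbb Q$*
$$
\mathfrak u\to\mathrm{Adm}_N(L),\qquad \xi\mapsto(v_\xi,C_\xi),
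$$
*such that $v_{b(f_0)}\ne0$.*

*Proof.* For $r\ge1$, give $z$ weight $1$ and $y$ weight $r$. Let $\mathfrak u_r$ be spanned by $T$, the $a(g)$ with $\deg g\le r$, and the $b(f)$ with $f$ of weight at most $r^2$. These are finite-dimensional subalgebras, and every element of $\mathfrak u$ lies in $\mathfrak u_r$ for all large $r$. The substitutions in (1.3), with $\deg g\le r$, preserve these bounds.

Fix $r$ with $b(f_0)\in\mathfrak u_r$. Choose $c\ge1$ such that $U'$ contains $\tau^c$, $\alpha(cg)$ and $\beta(cf)$ for all integral $g,f$ within the bounds. These elements generate a finitely generated group. Apply Section 2.1 to its action on the $3N$ variables $p,q,w$; the dilation preserves admissibility. Put
$$
X_T=c^{-1}\operatorname{Log}\tau^c,\qquad X_{a(g)}=c^{-1}\operatorname{Log}\alpha(cg),\qquad X_{b(f)}=c^{-1}\operatorname{Log}\beta(cf).
$$

These vector fields are admissible. To see this, write the identity of Definition 1.1 as
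$$
(\Phi(p)-p)-(\Phi(q)-q)=(J-1)(p-q)
$$
and use Lemma 2.1(i).

By Lemma 2.1(ii), the fields depend additively on $g$ and $f$, so $X$ extends $\mathbb Q$-linearly to $\mathfrak u_r$. By the same statement, the $X_{a(g)}$ commute with each other, and so do the $X_{b(f)}$. By Lemma 2.1(iii) and (1.3),
$$
[X_{a(g)},X_{b(f)}]=\lim\frac{X_{b(f(y+ces\,g,\,z))}-X_{b(f)}}{ces}=X_{b(g\partial_yf)}.
$$
The other two relations in (1.4) follow in the same way from the other two relations in (1.3). So $X$ is a homomorphism on $\mathfrak u_r$.

The $v$-component of $X_{b(f_0)}$ is nonzero, by Lemma 2.1(i) and the hypothesis. A nonzero element of $\mathbb Q_\ell\langle t\rangle$ does not vanish identically on $\mathbb Z_\ell^N$. So, after translating $p$ and $q$ by the same point of $\mathbb Z_\ell^N$, we may assume that this component is nonzero at the origin.

For each large $r$ we now have a prime $\ell_r$ and a homomorphism $\mathfrak u_r\to\mathrm{Adm}_N(\mathbb Q_{\ell_r})$ with $v_{b(f_0)}(0)\neq0$. Let $L$ be an ultraproduct of the fields $\mathbb Q_{\ell_r}$ over a non-principal ultrafilter. For $\xi\in\mathfrak u$, define each Taylor coefficient of $v_\xi$ and $C_\xi$ as the class in $L$ of the corresponding sequence of coefficients. Each coefficient of (1.5) and (1.6) involves only finitely many Taylor coefficients of the fields. Hence we obtain a homomorphism $\mathfrak u\to\mathrm{Adm}_N(L)$, and $v_{b(f_0)}(0)\ne0$. ∎

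### 2.3 The non-embedding theorem

**Main Theorem 2.3.** *Let $k,K$ be fields of characteristic zero, $n\ge3$ and $m\ge1$. Let $B$ be $\mathrm{Pois}_n(k)$ or $\mathrm{Pol}_n(k)$, and let $G\subset\operatorname{Aut}B$ be a subgroup containing the tame automorphisms. Then every group homomorphism*
$$
G\to\operatorname{Aut}\mathrm{Ass}_m(K)
$$
*sends all elementary automorphisms to the identity. In particular, $G$ is not isomorphic to a subgroup of $\operatorname{Aut}\mathrm{Ass}_m(K)$.*

In Section 3 we deduce this from the sharper Theorem 3.3. Together with Appendix A, it settles the isomorphism problem for the three families of groups.

**Corollary 2.4.** *Fix a field $k$ of characteristic zero. Two different members of the list*
$$
\operatorname{Aut}\mathrm{Pol}_n(k),\qquad\operatorname{Aut}\mathrm{Ass}_n(k),\qquad\operatorname{Aut}\mathrm{Pois}_n(k)\qquad(n\ge1)
$$
*are isomorphic if and only if they have the same rank $n$ and $n\le2$.*

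*Proof.* First, each of these groups determines its rank: $n$ is the largest $r$ such that the group contains $(\mathbb Z/2)^r$. The sign changes of the generators give $r\ge n$. Conversely, such a subgroup acts faithfully on affine $n$-space over $\bar k$, by Lemma 1.4(ii). A finite $2$-group acting on affine space over an algebraically closed field of characteristic zero has a fixed point [Se, Theorem 1.2]. Being finite, our group acts faithfully on the tangent space at that point. Hence $r\le n$.

For $n=1$ the three algebras coincide, and for $n=2$ the groups are isomorphic by [ML], [Cz], [MTU]. For $n\ge3$, Main Theorem 2.3 separates the associative group from the other two, and Theorem A.1 separates the Poisson group from the polynomial one. ∎

## 3. A proof of the Main Theorem 2.3

### 3.1 Slopes

Let $E$ be a field with a derivation $\theta$. Let $H$ be a torsion-free module over the polynomial ring $E[\eta]$. Suppose that $H$ carries an additive operator, also denoted $\theta$, which commutes with $\eta$ and satisfies $\theta(h\lambda)=\theta(h)\lambda+h\,\theta\lambda$ for $h\in E$ and $\lambda\in H$.

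**Definition 3.1.** An element of $H$ has *slope* $c\in E$ with respect to $(\theta,\eta)$ if it lies in a finite-dimensional $E$-subspace stable under $\theta-c\eta$.

For instance, if $E=\mathbb Q(t)$, $\theta=d/dt$ and $H=E[[\eta]]$, then $1$ has slope $0$ and $e^{t\eta}$ has slope $1$. The next lemma is a version of the familiar independence of exponentials in the formal theory of linear differential equations.

**Lemma 3.2.** *The elements of slope $c$ form a subspace $H_c$, and the sum $\sum_{c\in E}H_c$ is direct.*

*Proof.* The first claim holds because a sum of stable subspaces is stable. Suppose that the second fails. Then there are distinct $c_0,\dots,c_r$ and finite-dimensional subspaces $V_j$, stable under $\theta-c_j\eta$, such that $V_0\cap(V_1+\dots+V_r)\ne0$.

Embed $H$ in $H\otimes_{E[\eta]}E(\eta)$, and extend $\theta$ by the Leibniz rule, with $\theta(\eta)=0$. Put $u=\eta^{-1}$ and $D=u\theta$, and let $R$ be the discrete valuation ring $E[u]_{(u)}$. The operator $D$ commutes with $u$, and
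$$
D(h\lambda)=hD\lambda+u\,\theta(h)\lambda\quad(h\in R),\qquad (D-c_j)V_j\subset uV_j .
$$
So the finitely generated $R$-modules $M=RV_0$ and $M'=RV_1+\dots+RV_r$ are $D$-stable, and $D$ acts $E$-linearly on their reductions modulo $u$. On $M/uM$ it is the scalar $c_0$. The space $M'/uM'$ is spanned by eigenvectors with eigenvalues among $c_1,\dots,c_r$.

The module $M''=M\cap E(\eta)M'$ is nonzero and finitely generated, and
$$
(D-c_0)M''\subset uM\cap E(\eta)M'=uM''.
$$
Let $s$ be the least integer such that $u^sM''\subset M'$. The image of $u^sM''$ in $M'/uM'$ is nonzero and is killed by $D-c_0$. This is a contradiction. ∎

We shall apply the lemma to $H=\operatorname{Hom}_{\mathbb Q}(S,E)$, where $S$ is a polynomial ring over $\mathbb Q$, the operator $\eta$ is the transpose of a partial derivative $\partial$, and $\theta$ acts on values. This module is torsion-free. Indeed, it is the dual of $E\otimes S$, and every nonzero polynomial in $\partial$ is surjective on $E\otimes S$, being a power of $\partial$ times an invertible operator.

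### 3.2 The proof

#### 3.2.1 Statement of the result

**Theorem 3.3.** *(i) Let $L$ be a field of characteristic zero. For every homomorphism of Lie algebras $\mathfrak u\to\mathrm{Adm}_N(L)$, $\xi\mapsto(v_\xi,C_\xi)$, one has $v_{b(f)}=0$ for all $f$.*

*(ii) In every action of a large subgroup $U'\subset U$ on $\mathrm{Ass}_m(K)$, each element $\beta(f)\in U'$ acts with finite order.*

Sections 3.2.2–3.2.4 prove (i). Fix a homomorphism as in (i). Let $\mathcal O=L[[p,q]]$, let $F$ be its field of fractions, and let $\bar F$ be an algebraic closure of $F$. Derivations of $\mathcal O$ extend uniquely to $F$ and to $\bar F$. Two of them, both acting on the variables $p$ only, will be used throughout:
$$
\theta=v_{a(1)}(p)\cdot\partial_p,\qquad \delta=v_T(p)\cdot\partial_p .
$$

#### 3.2.2 The space $\Lambda$

Let $H=\operatorname{Hom}_{\mathbb Q}(\mathbb Q[y,z],F)$. It is a module over $F[z,\eta]$, with
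$$
(z\lambda)(f)=\lambda(zf),\qquad(\eta\lambda)(f)=\lambda(\partial_yf).
$$
A derivation $D$ of $F$ acts on $H$ through the values. For $h\in F[z,\eta]$ we have
$$
D(h\lambda)=h^D\lambda+hD\lambda, \tag{3.1}
$$
where $h^D$ is obtained by applying $D$ to the coefficients of $h$. Slopes in $H$ are taken with respect to $(\theta,\eta)$.

The components of the fields $(v_{b(f)},C_{b(f)})$ define $\mathcal O$-valued elements of $H$:
$$
\lambda_i'(f)=v^i_{b(f)}(p),\qquad\lambda_i''(f)=v^i_{b(f)}(q),\qquad\mu_{ij}(f)=C^{ij}_{b(f)} .
$$
Let $\Lambda\subset H$ be their $F$-span. It is finite-dimensional. Equation (1.5) becomes
$$
\lambda_i'-\lambda_i''=\sum_j(p_j-q_j)\,\mu_{ij}. \tag{3.2}
$$

Extend the map $g\mapsto v_{a(g)}^\sharp$ from $\mathbb Q[z]$ to an $F$-linear map
$$
\rho\colon F[z]\to\bigoplus_i\big(F\partial_{p_i}\oplus F\partial_{q_i}\big).
$$

**Lemma 3.4.** *The space $\Lambda$ is stable under $\nabla_g=\rho(g)-g\eta$, for every $g\in F[z]$. The elements $\lambda'_i$ have slope $1$, and the elements $\lambda_i''$ have slope $0$.*

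*Proof.* The operator $\nabla_g$ depends $F$-linearly on $g$ and obeys the Leibniz rule with respect to scalars. So it suffices to take $g\in\mathbb Q[z]$ and to check the spanning elements.

Write $(v,C)$ for the image of $a(g)$, and note that $(g\eta\lambda)(f)=\lambda(g\partial_yf)$. By (1.6), the relation $[a(g),b(f)]=b(g\partial_yf)$ reads
$$
\nabla_g\lambda_i'=\sum_j(\partial_jv^i)(p)\,\lambda_j',\qquad 
\nabla_g\lambda_i''=\sum_j(\partial_jv^i)(q)\,\lambda_j'',
$$
$$
\nabla_g\mu=\sum_j\big((\partial_{p_j}C)\lambda'_j+(\partial_{q_j}C)\lambda''_j\big)+C\mu-\mu C,
$$
where $\mu$ is the matrix $(\mu_{ij})$. This proves the first claim.

The values of $\lambda'_i$ depend on $p$ only, so $(\theta-\eta)\lambda'_i=\nabla_1\lambda'_i$. By the first formula, the span of the $\lambda'_i$ is stable under $\theta-\eta$. The values of $\lambda''_i$ depend on $q$ only, so $\theta\lambda''_i=0$. ∎

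**Lemma 3.5.** *The annihilator of $\Lambda$ in $F[z]$ is generated by a monic polynomial $P$. Every $g\in\ker\rho$ vanishes at all roots of $P$ in $\bar F$.*

*Proof.* The elements of $\eta^sH$ vanish on polynomials of degree less than $s$ in $y$. Hence $\bigcap_s\eta^sH=0$. Since $\Lambda$ is finite-dimensional, $\Lambda\cap\eta^sH=0$ for some $s\ge1$.

If $\rho(g)=0$, then $g\eta$ preserves $\Lambda$ by Lemma 3.4. So $\eta^sg^s\Lambda\subset\Lambda\cap\eta^sH=0$. As $\eta$ is injective, $g^s\Lambda=0$. Finally, $\ker\rho\neq0$ because $\rho$ has finite rank. Both claims follow. ∎

#### 3.2.3 Separation of the two points

We now find a polynomial $g$ for which $\rho(g)$ moves the point $p$ only. This is the step which uses $T$.

**Lemma 3.6.** *There are a factorization $P=P_1P_0$ into coprime monic polynomials in $F[z]$ and a polynomial $g\in F[z]$ such that*
$$
\rho(g)=\theta,\qquad g\equiv1\pmod{P_1},\qquad g\equiv0\pmod{P_0}. \tag{3.3}
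$$

*Proof.* We work in the space $\operatorname{Hom}_{\mathbb Q}(\mathbb Q[z],\bar F)$, which is the dual of $\bar F[z]$. Let $\kappa$ be the transpose of $\partial_z$. In this proof, slopes are taken with respect to $(\delta,\kappa)$.

Define functionals by
$$
\phi_i'(h)=v^i_{a(h)}(p),\qquad \phi_i''(h)=v^i_{a(h)}(q)\qquad(h\in\mathbb Q[z]).
$$
They are the components of $\rho$. Let $V_1$ be the $\bar F$-span of the $\phi'_i$, and $V_0$ that of the $\phi''_i$. The relation $[T,a(h)]=a(\partial_zh)$ gives
$$
(\delta-\kappa)\phi_i'=\sum_j(\partial_jv_T^i)(p)\,\phi'_j .
$$
Also $\delta\phi''_i=0$. So the elements of $V_c$ have slope $c$, for $c=0,1$.

For $\zeta\in\bar F$, let $\mathrm{ev}_\zeta$ be evaluation at $\zeta$. The chain rule gives $(\delta-\delta(\zeta)\kappa)\,\mathrm{ev}_\zeta=0$. Hence all the functionals $\kappa^j\mathrm{ev}_\zeta$ have slope $\delta(\zeta)$.

Let $\zeta$ be a root of $P$. By Lemma 3.5, $\mathrm{ev}_\zeta$ vanishes on $\bar F\otimes_F\ker\rho$, which is the common kernel of $V_1+V_0$. So $0\ne \mathrm{ev}_\zeta\in V_1+V_0$. Lemma 3.2 now gives
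$$
\delta(\zeta)\in\{0,1\}.
$$
Let $P_c$ be the product, with multiplicities, of the factors $z-\zeta$ of $P$ for which $\delta(\zeta)=c$. The derivation $\delta$ commutes with $\operatorname{Gal}(\bar F/F)$, so $P_c\in F[z]$.

Let $W_c$ be the space of functionals vanishing on the ideal $(P_c)$. It is spanned by finitely many $\kappa^j\mathrm{ev}_\zeta$ with $P_c(\zeta)=0$, so its elements have slope $c$. By Lemma 3.2 again, the finite-dimensional spaces $V_1+W_1$ and $V_0+W_0$ have zero intersection. Hence there is $g\in\bar F[z]$ such that
$$
\phi(g)=\phi(1)\quad(\phi\in V_1+W_1),\qquad\phi(g)=0\quad(\phi\in V_0+W_0).
$$
These conditions are exactly (3.3). As (3.3) is a linear system defined over $F$, it also has a solution in $F[z]$. ∎

#### 3.2.4 The projector and its poles

**Key-lemma 3.7.** *There is $\varepsilon\in F[z]$ with the following properties:*

*(i) $\varepsilon\lambda_i'=\lambda_i'$ and $\varepsilon\lambda_i''=0$ for all $i$;*

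*(ii) if $\lambda\in\Lambda$ takes values in $\mathcal O$, then so does $\varepsilon\lambda$.*

Theorem 3.3(i) follows at once. Indeed, multiplying (3.2) by $\varepsilon$ and evaluating at $f$, we get an identity in $L[[p,q]]$:
$$
v^i_{b(f)}(p)=\sum_j(p_j-q_j)\,(\varepsilon\mu_{ij})(f).
$$
Setting $q=p$ gives $v_{b(f)}=0$.

*Proof of Key-lemma 3.7.* Take $g,P_1,P_0$ from Lemma 3.6, and let $\varepsilon$ be the remainder of $g$ modulo $P$. By Lemma 3.4, the operator $\nabla=\theta-g\eta$ preserves $\Lambda$.

*Step 1: $\theta$ kills the coefficients of $\varepsilon$.* By (3.1), $P^\theta\lambda=\nabla P\lambda-P\nabla\lambda=0$ for $\lambda\in\Lambda$. Since $\deg P^\theta<\deg P$, it follows that $P^\theta=0$. If $P=\prod_\zeta(z-\zeta)^{m_\zeta}$, then
$$
0=\frac{P^\theta}{P}=-\sum_\zeta\frac{m_\zeta\,\theta(\zeta)}{z-\zeta}.
$$
So $\theta$ kills all the roots of $P$, and $P_1^\theta=P_0^\theta=0$.

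Applying $\theta$ to the congruences $\varepsilon\equiv1\pmod{P_1}$ and $\varepsilon\equiv0\pmod{P_0}$ shows that both $P_1$ and $P_0$ divide $\varepsilon^\theta$. Since $\deg\varepsilon^\theta<\deg P$, we get $\varepsilon^\theta=0$.

*Step 2: proof of (i).* By Step 1, $\varepsilon$ commutes with $\nabla$. So the finite-dimensional spaces
$$
\Lambda_1=\varepsilon\Lambda,\qquad\Lambda_0=(1-\varepsilon)\Lambda
$$
are $\nabla$-stable. Modulo $P$ we have $g\varepsilon\equiv\varepsilon$ and $g(1-\varepsilon)\equiv0$. Hence $g$ acts on $\Lambda_c$ as the scalar $c$, and
$$
\Lambda_c\ \text{ is stable under }\ \theta-c\eta\qquad(c=0,1). \tag{3.4}
$$
Thus $\lambda=\varepsilon\lambda+(1-\varepsilon)\lambda$ decomposes any $\lambda\in\Lambda$ into parts of slopes $1$ and $0$. Such a decomposition is unique by Lemma 3.2. Now (i) follows from Lemma 3.4.

*Step 3: proof of (ii).* The ring $\mathcal O$ is factorial. So it suffices to show that $\varepsilon\lambda$ takes values in the discrete valuation ring $R=\mathcal O_{(\pi)}$, for each prime element $\pi\in\mathcal O$. The derivation $\theta$ preserves $R$. There are two cases.

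Suppose that $\theta(\pi)\notin\pi R$. If $h\in F^\times$ has valuation $\nu\ne0$, then $\theta(h)$ has valuation $\nu-1$, and in particular $\theta(h)\ne0$. By Step 1, the coefficients $\varepsilon_j$ of $\varepsilon$ therefore lie in $R$. Hence $(\varepsilon\lambda)(f)=\sum_j\varepsilon_j\lambda(z^jf)\in R$.

Suppose that $\theta(\pi)\in\pi R$. Then $\theta$ induces a derivation of the field $E=R/\pi R$, and slopes make sense in $\bar H=\operatorname{Hom}_{\mathbb Q}(\mathbb Q[y,z],E)$. Let $\bar\Lambda_c\subset\bar H$ consist of the reductions of the $R$-valued elements of $\Lambda_c$. Elements with $E$-independent reductions are $F$-independent, so $\bar\Lambda_c$ is finite-dimensional. By (3.4), it is stable under $\theta-c\eta$. Lemma 3.2 gives $\bar\Lambda_1\cap\bar\Lambda_0=0$.

Let $s\ge0$ be the least integer such that $\pi^s\varepsilon\lambda$ is $R$-valued. It exists because $\varepsilon$ has finitely many coefficients. If $s\ge1$, then the reduction of $\pi^s\varepsilon\lambda$ is a nonzero element of $\bar\Lambda_1$. But $\pi^s\lambda$ reduces to zero, so this element is also the reduction of $-\pi^s(1-\varepsilon)\lambda$, and lies in $\bar\Lambda_0$. This is impossible, so $s=0$. ∎

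#### 3.2.5 Return to the groups

Let a large subgroup $U'$ act on $\mathrm{Ass}_m(K)$. For each $d$, Lemma 1.3 gives an admissible action of $U'$. By Proposition 2.2 and Theorem 3.3(i), each $\beta(f)\in U'$ has finite order in the underlying action. By Lemma 1.4(i), it has finite order on $\mathrm{Ass}_m(K)$. This proves Theorem 3.3(ii).

Now let $G$ and $B$ be as in Main Theorem 2.3, and let $G_0$ be the kernel of a homomorphism $G\to\operatorname{Aut}\mathrm{Ass}_m(K)$. By (1.1), $G$ contains $U$, acting on $(x_1,x_2,x_3)=(x,y,z)$. Theorem 3.3(ii), applied to $\beta(1)$, shows that $G_0$ contains a translation $\sigma=\sigma_1(c)$ with $c\neq0$.

For $i\ne1$, the normal subgroup $G_0$ then contains
$$
\sigma\,\sigma_i(h)\,\sigma^{-1}\,\sigma_i(h)^{-1}=\sigma_i\big(\sigma(h)-h\big).
$$
By (1.2), applied to the subalgebra generated by the $x_j$ with $j\neq i$, every elementary automorphism changing $x_i$ has this form. Conjugation by a transposition of the generators gives those changing $x_1$. This completes the proof of Main Theorem 2.3. ∎

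**Remark 3.8.** The translation $\tau$ cannot be omitted from Theorem 3.3(ii). The group generated by all $\alpha(g)$ and $\beta(f)$ acts faithfully on $K\langle x,y\rangle$ for $K=\mathbb Q(z)$.

### 3.3 Further consequences

**Corollary 3.9.** *Let $n\ge3$, and let $B$ be $\mathrm{Pois}_n(k)$ or $\mathrm{Pol}_n(k)$. Every homomorphism of Lie algebras over $\mathbb Q$ from $\operatorname{Der}B$ to $\operatorname{Der}\mathrm{Ass}_m(K)$ is zero.*

*Proof.* Restrict the homomorphism to $\mathfrak u$, and let $D$ be the image of $b(1)=\partial/\partial x_1$. By Lemma 1.3 and Theorem 3.3(i), the elements $D(x_i)$ vanish on matrices of all sizes. So they vanish in all the finite-dimensional quotients used in the proof of Lemma 1.4, and $D=0$. The kernel is therefore an ideal containing $\partial/\partial x_1$. By (1.2), $\operatorname{ad}(\partial/\partial x_1)$ is surjective on $\operatorname{Der}B$, so this ideal is all of $\operatorname{Der}B$. ∎

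The obstruction is already visible on a finitely generated group.

**Corollary 3.10.** *Let $\Gamma\subset\operatorname{Aut}\mathbb Z[x,y,z]$ be generated by the permutations of the variables and by $\beta(1),\beta(y),\beta(y^2)$. Then $\Gamma$ does not embed in $\operatorname{Aut}\mathrm{Ass}_m(K)$, for any $m$ and any field $K$ of characteristic zero.*

*Proof.* Let $M\subset\mathbb Q[y,z]$ be the $\mathbb Q$-span of the $f$ with $\beta(f)\in\Gamma$. It contains $1,y,z$. It is stable under the substitutions $z\mapsto z+y$ and $y\mapsto y+z^2$, which belong to $\Gamma$. These are locally unipotent, so $M$ is stable under their logarithms $y\partial_z$ and $z^2\partial_y$.

If $M$ contains all forms of degree $j\ge1$, it contains $z^2\partial_y(yz^{j-1})=z^{j+1}$. Applying $y\partial_z$ repeatedly gives all forms of degree $j+1$. Hence $M=\mathbb Q[y,z]$. Since $\tau$ and $\alpha(g)$ are conjugate by permutations to $\beta(1)$ and $\beta(g)$, the subgroup $\Gamma\cap U$ is large. Now apply Theorem 3.3(ii). ∎

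## Appendix A. The absence of embeddings into $\operatorname{Aut}\mathrm{Pol}_m$

Here we prove the statement which was used in Corollary 2.4.

**Theorem A.1.** *Let $k,K$ be fields of characteristic zero, $n\ge3$ and $m\ge1$. Neither $\operatorname{Aut}\mathrm{Ass}_n(k)$ nor $\operatorname{Aut}\mathrm{Pois}_n(k)$ is isomorphic to a subgroup of $\operatorname{Aut}\mathrm{Pol}_m(K)$.*

*Proof.* Let $B$ be one of the two algebras, and call its first three generators $x,y,z$. We keep the notation $\alpha(g)$ and $\beta(f)$, now with $f$ in the subalgebra of $B$ generated by $y,z$. We still have $\alpha(g)\beta(f)\alpha(g)^{-1}=\beta(\alpha(g)f)$.

*Step 1.* We construct elements $f_0,f_1,\dots$ of this subalgebra such that
$$
\alpha(g)f_i=f_i\quad(\deg g<i),\qquad \alpha(ez^i)f_i\ne f_i\quad(e\ge1). \tag{A.1}
$$

In the associative case, the commutator $c=yz-zy$ is fixed by all $\alpha(g)$. Put $(u_0,\dots,u_i)=(1,z,\dots,z^{i-1},y)$, and take the Capelli polynomial
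$$
f_i=\sum_{\omega}\operatorname{sgn}(\omega)\,u_{\omega(0)}\,c\,u_{\omega(1)}\,c\cdots c\,u_{\omega(i)},
$$
where $\omega$ runs over the permutations of $\{0,\dots,i\}$. Then $\alpha(g)f_i-f_i$ is the same expression with $u_i=g$. It vanishes for $\deg g<i$, by skew-symmetry. For $g=ez^i$ it is a nontrivial combination of products $z^{j_0}cz^{j_1}\cdots cz^{j_i}$. These products are linearly independent, because their leading words $z^{j_0}yz^{j_1+1}\cdots yz^{j_i+1}$, in the lexicographic order with $y>z$, are distinct. This proves (A.1).

In the Poisson case, the nonzero elements $c=\{z,y\}$ and $h=\{z,c\}$ are fixed by all $\alpha(g)$. The derivation $D=h^{-1}\{\,\cdot\,,c\}$ of the field of fractions commutes with the $\alpha(g)$ and satisfies $Dz=1$. The element $f_i=h^{2i}D^iy$ has no denominator, and
$$
\alpha(g)f_i-f_i=h^{2i}\,\partial_z^ig.
$$
This again gives (A.1).

*Step 2.* Suppose that $\operatorname{Aut}B$ acts faithfully on $K[t_1,\dots,t_m]$. Put $r=m+m^2$, and apply Section 2.1 to the group generated by $\alpha(z^i)$ and $\beta(f_i)$, $0\le i\le r$. Let $X_i=\operatorname{Log}\alpha(z^i)$ and $Y_i=\operatorname{Log}\beta(f_i)$. By (A.1) and Lemma 2.1(ii),
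$$
[X_j,Y_i]=0\quad(j<i),\qquad[X_i,Y_i]\ne0. \tag{A.2}
$$

Let $E$ be the field of fractions of $\mathbb Q_\ell\langle t\rangle$. For a vector field $X$, let $\mathrm{j}(X)\in E^{r}$ be the list of its components and their first derivatives. For fixed $Y$, the bracket $[X,Y]$ is the value at $\mathrm j(X)$ of an $E$-linear map $E^r\to E^m$. By (A.2), $\mathrm j(X_i)$ is not in the span of $\mathrm j(X_0),\dots,\mathrm j(X_{i-1})$, for each $i=0,\dots,r$. This gives $r+1$ independent vectors in $E^r$, a contradiction. ∎
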